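\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\IM}{\mathrm{Im}\,\Omega}
\newcommand{\tp}{{}^t\!}
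\newcommand{\e}{\mathbf e}

\begin{document}

\begin{abstract}
We construct theta forms, that is, classes in the cohomology of a lattice with coefficients in entire functions, for every complex symmetric period matrix and every type of polarization. No condition is put on the imaginary part. The forms obey the classical transformation law under the whole real symplectic group, and we compute the square root in this law exactly. We also determine, in every genus, how forms of different signatures are glued together. With coefficients in solutions of the heat equation, the cohomology complex is the direct image with compact supports of a constant sheaf on the family of non-positive cones.
\end{abstract}

\title{Theta forms for all period matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Omega$ be a complex symmetric $n\times n$ matrix and let $Q=\IM$. Riemann's theta series
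$$\sum_{K\in\Z^n}\Theta_K(Z,\Omega),\qquad \Theta_u(Z,\Omega)=e^{\pi i\,\tp u\Omega u+2\pi i\,\tp uZ},$$
converges when $Q$ is positive definite. Its sum spans the invariants of a lattice $\Lambda\cong\Z^{2n}$ in the space $F$ of entire functions of $Z$. It is modular, and it solves the heat equation. The lattice action, the modular transformations and the heat equation make sense for all $\Omega$, so one may ask what becomes of the theta function when positivity is dropped.

For non-degenerate $Q$ with $k$ negative eigenvalues an answer was given by Zharkov \cite{Zh}. Here $H^i(\Lambda,F)$ is the cohomology of a line bundle on a complex torus, and it lives in degree $k$ by the index theorem \cite{Kempf}. Working in a lattice basis adapted to the signs of $Q$, Zharkov represents a generator, the {\it theta form}, by the sum over a positive sublattice. His main theorem says that this class is invariant under the theta group $\Gamma_{1,2}$, with an undetermined eighth root of unity built into the action. Another answer is to restore modularity by non-holomorphic corrections; see \cite{Zw}, \cite{ABMP}, \cite{FK}, and \cite{Kopp} for general $\Omega$ with $k=1$. In all these works $Q$ stays off the walls $\det Q=0$.

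A separate line of work goes back to Sato \cite{Sato}, \cite{SKK}. A solution of the heat equation is determined by its value and first derivatives at $Z=0$, and in these terms $\Lambda$-invariance is a system of differential equations of infinite order in $\Omega$. Kashiwara, Kawai and Takei \cite{KKT} analysed the cohomology of such a system for $n=2$. Yoshida \cite{Yo} obtained partial results towards general $n$. Recently Kapranov \cite{Kap} showed in every genus that the Koszul complex of the system is $\R$-holonomic, which implies that its solution complex is constructible.

In this paper we remove all hypotheses on $\Omega$ from Zharkov's theorems, make the modular law exact, and describe what happens across the walls. Let $\cD_\Lambda$ be the space of classical theta functions of a given type and characteristic, and let $q$ be the number of eigenvalues of $Q$ which are $\le0$. We show that $H^i(\Lambda,F)$ vanishes for $i\ne q$, and we construct an isomorphism $T\mapsto\theta_T(\Omega)$ from $\cD_\Lambda$ to $H^q(\Lambda,F)$ which depends only on an orientation (Theorem \ref{index}). No Diophantine condition appears, even when the kernel of $Q$ is irrational. For every real symplectic $g$ defined at $\Omega$ we then prove
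$$g^*\theta_T(g\Omega)=\det(C\Omega+D)^{1/2}\,\theta_{R_gT}(\Omega),$$
where $R_g$ is the operator by which the classical theta functions transform, and the branch of the root is given by a closed formula (Theorem \ref{modular}). So one multiplier system serves all signatures.

These two results concern one $\Omega$ at a time. To pass through the walls we replace $F$ by the sheaf $\cH$ of holomorphic solutions of the heat equation on the space of all $\Omega$. We find (Theorem \ref{heat})
$$R\Gamma(\Lambda,\cH)\simeq\cD_\Lambda\otimes Rp_!\C_{\cN},\qquad \cN=\{(\Omega,x)\ |\ x\in\R^n,\ \tp x(\IM)x\le0\},$$
where $p(\Omega,x)=\Omega$. This classifies the horizontal theta cocycles over an arbitrary convex open set $U$:
$$H^i(\Lambda,\cH(U))\cong\cD_\Lambda\otimes H^{BM}_{n-i}(P_U).$$
Here $P_U$ is the cone on which $\IM$ is positive for all $\Omega\in U$, and $H^{BM}$ is Borel--Moore homology. For $n\le2$ the local part of this result overlaps with the work of Sato's school. Our proof holds for all $n$ and uses no operators of infinite order. We also find that for $0<k<n$ the heat connection has holonomy $-1$, so that the horizontal section of \cite[\S5]{Zh} exists globally only on a double cover.

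Section 2 separates the lattice from the period matrix. Section 3 reduces the cohomology to a weighted de Rham complex on $\R^n$ and gives explicit cocycles. Section 4 proves the modular law, and section 5 treats families.

Several of the tools are old. Proposition \ref{WB} is a vector-valued form of the Weil--Brezin transform \cite{Weil}. The use of Gaussian harmonic forms and half-forms for indefinite polarizations goes back to \cite{Sat} and \cite{BR}, and Gaussian Thom forms in theta series to \cite{KM}. The incidence set in section 5 is the one used by Agrachev to study quadratic inequalities \cite{AL}. The step which lets us go beyond \cite{Zh} is the passage from difference equations on $\Z^n$ to forms on $\R^n$, where $Q$ can be diagonalized.

\begin{notations}
We write $\e(t)=e^{2\pi it}$ and $S[x]=\tp xSx$. The space of complex symmetric $n\times n$ matrices is $\fS$, and always $Q=\IM$. The subset where $Q$ is non-degenerate with $k$ negative eigenvalues is $\fH(k,n-k)$, and $\fH=\fH(0,n)$. Schwartz functions and tempered distributions on $\R^n$ are denoted by $\cS$ and $\cS'$. For a locally closed set $Y$, the sheaf $\C_Y$ is the constant sheaf on $Y$ extended by zero. The (co)homology of spaces has complex coefficients.
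\end{notations}

\section{The Heisenberg group}
The first two subsections fix conventions for classical material, for which we refer to \cite{Mum} and \cite{Weil}.

\subsection{Theta lattices}
Let $V=\R^n\oplus\R^n$, with points $v=(x,y)$ and symplectic form $E(v,v')=\tp x'y-\tp xy'$. For $\Omega\in\fS$ let $F_\Omega$ be the space of entire functions on $\C^n$ with the operators
$$\rho(v)f(Z)=\e(\tfrac12\Omega[x]+\tp xZ+\tfrac12\tp xy)\,f(Z+\Omega x+y).$$
They satisfy $\rho(v)\rho(v')=\e(\frac12E(v,v'))\rho(v+v')$ and
\begin{equation}\label{shift}
\rho(v)\Theta_u=\e(\tfrac12\tp xy+\tp uy)\,\Theta_{u+x},\qquad u\in\R^n.
\end{equation}
On $\cS'$ let $\rho(v)$ be multiplication by $\e(\frac12\tp xy+\tp uy)$ followed by translation by $x$. Then (\ref{shift}) holds also for the delta functions $\delta_u$.

\begin{defn}
A {\it theta lattice} is a lattice $\Lambda\subset V$ of full rank together with a map $\chi:\Lambda\to U(1)$ such that $\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')\e(\frac12E(\lambda,\lambda'))$. It acts on $F_\Omega$ and on $\cS'$ by the operators $\chi(\lambda)\rho(\lambda)$. We put $\cD_\Lambda=(\cS')^\Lambda$.
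\end{defn}

The {\it principal} lattice is $\Lambda_0=\Lambda_1\oplus\Lambda_2=\Z^n\oplus\Z^n$ with $\chi(x,y)=\e(\frac12\tp xy)$. Its action is the one in \cite{Zh}, and $\cD_{\Lambda_0}$ is spanned by $T_0=\sum_{K\in\Z^n}\delta_K$. If $Q$ is non-degenerate, the map $v\mapsto\Omega x+y$ makes $V/\Lambda$ a complex torus $X$, and $H^i(\Lambda,F_\Omega)=H^i(X,L)$ for the line bundle $L$ defined by the action. For degenerate $Q$ there is no such torus.

For open $U\subset\fS$ let $\cH(U)\subset\cO(U\times\C^n)$ be the kernel of the heat operator
$$\nabla=d_\Omega-\frac1{4\pi i}\sum_{r,s=1}^n d\Omega_{rs}\,\frac{\partial^2}{\partial Z_r\partial Z_s}.$$
Each $\Theta_u$ is a solution. Any finite jet of a solution is the jet of a linear combination of the $\Theta_u$, because the $Z$-derivatives can be matched and they determine the others. Hence a change of variables followed by multiplication by a function preserves solutions as soon as it takes every $\Theta_u$ to a solution. In particular $\rho(v)$ acts on $\cH(U)$.

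\subsection{The symplectic group}
Let $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp(2n,\R)$. We say that $g$ is {\it defined at} $\Omega$ if $J=C\Omega+D$ is invertible, and then $g\Omega=(A\Omega+B)J^{-1}$. One has
\begin{equation}\label{diff}
g\Omega_1-g\Omega_2=\tp J_1^{-1}(\Omega_1-\Omega_2)J_2^{-1}.
\end{equation}
Taking $\Omega_1=\overline\Omega_2$ shows that $g$ preserves the rank and signature of $Q$. Define $g^*:F_{g\Omega}\to F_\Omega$ by
$$g^*f(Z)=\e(-\tfrac12\tp ZJ^{-1}CZ)\,f(\tp J^{-1}Z).$$

We always lift $g$ to the metaplectic group, that is, we fix a branch of $\det(J)^{1/2}$ on $\fH$. For $T\in\cS'$ and $\Omega\in\fH$ put $\Psi_T(Z,\Omega)=\langle T,\Theta_u(Z,\Omega)\rangle$, the pairing being in $u$. The map $T\mapsto\Psi_T$ is injective, and for $T\in\cD_\Lambda$ it gives the classical theta functions. The Weil operator $R_g$ is the topological automorphism of $\cS'$ for which
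\begin{equation}\label{weil}
g^*\Psi_T(\,\cdot\,,g\Omega)=\det(J)^{1/2}\,\Psi_{R_gT}(\,\cdot\,,\Omega),\qquad\Omega\in\fH.
\end{equation}
For the usual generators it is, up to a constant, a linear substitution, multiplication by $\e(\frac12B[u])$, or the Fourier transform. We have
\begin{equation}\label{inter}
g^*\rho(v)=\rho(\tp gv)\,g^*,\qquad R_g\,\rho(v)=\rho(\tp gv)R_g.
\end{equation}
The first identity passes from $\fH$ to all $\Omega$ with $\det J\ne0$ by analytic continuation. Likewise (\ref{weil}) for $T=\delta_u$ shows that $\det(J)^{-1/2}g^*$ preserves solutions of the heat equation, for any local branch of the root.

Let $\Lambda^g=\tp g\Lambda$, with $\chi$ transported. Then $R_g\cD_\Lambda=\cD_{\Lambda^g}$. For $g\in\Gamma_{1,2}$ one has $\Lambda_0^g=\Lambda_0$ and $R_gT_0=\zeta(g)T_0$, where $\zeta$ is the multiplier of Riemann's theta function.

\subsection{Equivariant forms}
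Let $\cM$ be one of the Fr\'echet spaces $F_\Omega$ or $\cH(U)$. Let $\cE_\Lambda(\cM)$ be the complex of smooth $\cM$-valued forms on $V$ with $\omega(v+\lambda)=\lambda\cdot\omega(v)$. We regard a form as a function with values in $\cM\otimes\wedge^\bullet V^*$.

A basis of $\Lambda$ divides $V$ into cubes, whose cellular chain complex is the Koszul resolution of $\Z$. The $\cM$-valued forms and the $\cM$-valued cellular cochains on $V$ are two $\Lambda$-acyclic resolutions of $\cM$, the first by the Poincar\'e lemma and a partition of unity. So integration over the faces of the basic cube is a quasi-isomorphism from $\cE_\Lambda(\cM)$ to the Koszul complex, and both compute $H^i(\Lambda,\cM)$.

On the space $\cS\hat\otimes\cM$ of $\cM$-valued Schwartz functions define
$$(v\star\kappa)(u)=\e(\tfrac12\tp xy-\tp uy)\,\rho(v)\kappa(u-x).$$
Equivalently, $\langle T,v\star\kappa\rangle=\rho(v)\langle\rho(v)^{-1}T,\kappa\rangle$ for $T\in\cS'$. The central factors cancel, so this is an action of the abelian group $V$. Its Lie algebra complex is $\cK(\cM)=(\cS\hat\otimes\cM)\otimes\wedge^\bullet V^*$, with the differential
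\begin{equation}\label{dK}
d=\tp dx\wedge(2\pi iZ+\Omega\partial_Z-\partial_u)+\tp dy\wedge(\partial_Z-2\pi iu).
\end{equation}
This complex does not involve a lattice.

\begin{prop}\label{WB}
The formula $\omega_{T,\kappa}(v)=\langle T,v\star\kappa\rangle$ defines an isomorphism of complexes $\cD_\Lambda\otimes\cK(\cM)\to\cE_\Lambda(\cM)$. If $E$ has type $\Delta=\mathrm{diag}(\delta_1,\dots,\delta_n)$ on $\Lambda$, then $\dim\cD_\Lambda=\det\Delta$.
\end{prop}
\begin{proof}
The map commutes with $d$ by the definition of $\cK$. In terms of $s(v)=\rho(-v)\omega(v)$, equivariance reads
$$s(v+\lambda)=\chi(\lambda)\e(\tfrac12E(\lambda,v))\,s(v),$$
and the map is $s(v)=\langle\rho(-v)T,\kappa\rangle$. Neither formula uses the action on $\cM$. By (\ref{inter}) we may therefore replace $\Lambda$ by any $\Lambda^g$ in proving bijectivity. By the Frobenius normal form we can then assume that
$$\Lambda=\Z^n\oplus\Delta\Z^n,\qquad\chi(x,y)=\e(\tfrac12\tp xy+\tp\beta x-\tp\alpha y),\qquad\alpha,\beta\in\R^n.$$
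A distribution invariant under the second summand is a combination of the $\delta_K$ with $K\in\alpha+\Delta^{-1}\Z^n$. Hence $\cD_\Lambda$ has the basis $T_a=\sum_{K\in a+\Z^n}\e(\tp\beta K)\delta_K$, where $a\in(\alpha+\Delta^{-1}\Z^n)/\Z^n$. The image of $\sum T_a\otimes\kappa_a$ is
$$s(x,y)=\e(\tfrac12\tp xy)\sum_a\sum_{K\in a+\Z^n}\e(\tp\beta K-\tp Ky)\,\kappa_a(K-x).$$
Conversely, let $s$ be equivariant. The second summand of $\Lambda$ gives a Fourier expansion $\e(-\frac12\tp xy)s=\sum s_K(x)\e(-\tp Ky)$ over $K\in\alpha+\Delta^{-1}\Z^n$. The first gives $s_{K+N}(x+N)=\e(\tp\beta N)s_K(x)$ for $N\in\Z^n$. So $s$ has the form above for unique functions $\kappa_a$. It is smooth exactly when all derivatives of the $s_K$ decrease rapidly in $K$, uniformly for $x\in[0,1]^n$. This says that the $\kappa_a$ are Schwartz functions.
\end{proof}

\section{Theta forms of any signature}

Fix $\Omega\in\fS$, and let $q$ be the number of non-positive eigenvalues of $Q$.

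\subsection{A weighted de Rham complex}
Let $\cA_Q$ be the complex of smooth forms $\varphi$ on $\R^n$ whose coefficients satisfy
$$|\partial^\gamma\varphi(x)|\le C_{\gamma,R}\,e^{\pi Q[x]-R|x|}\qquad\text{for all multi-indices $\gamma$ and all }R>0.$$
Since $|\Theta_u(Z)|\le e^{-\pi Q[u]+2\pi|u||Z|}$, the function $(\iota\varphi)(u)=\varphi(-u)\Theta_u$ belongs to $\cK(F_\Omega)$. From (\ref{shift}) we get $(v\star\iota\varphi)(u)=\varphi(x-u)\Theta_u$, so $\iota$ is a chain map.

\begin{lemma}\label{iota}
The map $\iota:\cA_Q\to\cK(F_\Omega)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Identify $\cK(F_\Omega)$ with $\cE_{\Lambda_0}(F_\Omega)$ by Proposition \ref{WB}. Then
\begin{equation}\label{series}
\iota\varphi=\sum_{K\in\Z^n}\varphi(x-K)\,\Theta_K.
\end{equation}
These are exactly the equivariant forms pulled back from the $x$-space. Indeed, such a form takes values in the periodic functions $F_\Omega^{\Lambda_2}$, so it equals $\sum c_K(x)\Theta_K$. Equivariance under $\Lambda_1$ gives $c_K(x)=c_0(x-K)$. The Cauchy estimates bound $\partial^\gamma c_K$ on $[0,1]^n$ by $C_{\gamma,R}e^{\pi Q[K]-R|K|}$. There $Q[x-K]=Q[K]+O(1+|K|)$, and so $c_0\in\cA_Q$.

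Thus $\cA_Q$ computes $H^i(\Lambda_1,F_\Omega^{\Lambda_2})$, and $\iota$ induces the inflation map to $H^i(\Lambda_0,F_\Omega)$. Inflation is bijective because $H^j(\Lambda_2,F_\Omega)=H^j((\C^*)^n,\cO)=0$ for $j>0$.
\end{proof}

\subsection{Calculation of the cohomology}
Let $W\subset\R^n$ be an oriented $q$-dimensional subspace on which $Q\le0$. Forms in $\cA_Q$ decrease rapidly along $W$, so $\int_W$ is defined on $q$-forms and kills the exact ones. For $q=0$ it means evaluation at the origin.

\begin{lemma}\label{poincare}
We have $H^i(\cA_Q)=0$ for $i\ne q$, and $\int_W:H^q(\cA_Q)\to\C$ is an isomorphism. Up to sign it does not depend on $W$.
\end{lemma}
\begin{proof}
Choose real coordinates with $Q[x]=\sum\epsilon_jx_j^2$, where $\epsilon_j\le0$ for $j\le q$ and $\epsilon_j=1$ for $j>q$. With the norm $\sum|x_j|$ the weight is a product, and we can treat one variable $t=x_j$ at a time. Write $\varphi=f+dt\wedge f'$, where $f$ and $f'$ do not contain $dt$. Fix $b\in C_c^\infty(\R)$ with integral 1, and put
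\begin{align*}
\Pi_j\varphi&=f|_{t=0},&h_j\varphi&=\int_0^tf'&&(j>q),\\
\Pi_j\varphi&=b(t)\,dt\wedge\int_\R f',&h_j\varphi&=\int_{-\infty}^t\Bigl(f'-b\int_\R f'\Bigr)&&(j\le q).
\end{align*}
As in the Poincar\'e lemmas without and with compact supports, $dh_j+h_jd=1-\Pi_j$.

These operators preserve $\cA_Q$. For $j>q$ this follows from $1\le C_Re^{\pi t^2-R|t|}$ and from the estimate
$$\int_0^{|t|}e^{\pi s^2-Rs}ds\le|t|\max(1,e^{\pi t^2-R|t|}),$$
which holds by convexity. For $j\le q$ and $|t|$ large, $h_j\varphi$ is $\int_{-\infty}^tf'$ if $t<0$ and $-\int_t^\infty f'$ if $t>0$. Here we use
$$\int_{|t|}^\infty e^{\pi\epsilon_js^2-Rs}ds\le R^{-1}e^{\pi\epsilon_jt^2-R|t|}.$$
Derivatives in the other variables pass under the integrals, and a derivative in $t$ removes the outer integral.

So the identity is homotopic to $\Pi_1\cdots\Pi_n$. This is the projector $\varphi\mapsto(\int_{W_0}\varphi)\varphi_0$, where $W_0$ is spanned by the first $q$ axes and $\varphi_0=\bigwedge_{j\le q}b(x_j)dx_j$. Any other $W$ meets the span of the last $n-q$ axes only at $0$. It therefore projects isomorphically onto $W_0$, and $\int_W\varphi_0=\pm1$.
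\end{proof}

\begin{defn}
An {\it orientation} $o$ of $\Omega$ is one of the isomorphisms $\int_W$. For $T\in\cD_\Lambda$ the {\it theta form} $\theta_T(\Omega,o)\in H^q(\Lambda,F_\Omega)$ is the class of $\omega_{T,\iota\varphi}$, where $\varphi\in\cA_Q$ is any closed $q$-form with $o(\varphi)=1$.
\end{defn}

Proposition \ref{WB} and the two lemmas prove the following.

\begin{thm}\label{index}
For every $\Omega\in\fS$ and every theta lattice, $H^i(\Lambda,F_\Omega)=0$ for $i\ne q$. The map $T\mapsto\theta_T(\Omega,o)$ is an isomorphism $\cD_\Lambda\to H^q(\Lambda,F_\Omega)$.
\end{thm}

We now write the classes as partial theta series. Take $\Lambda=\Lambda_0$ and any basis $N_1,\dots,N_n$ of $\Lambda_1$. Let $P$ be any subspace of dimension $n-q$, rational or not, on which $Q$ is positive definite. Orient $\R^n/P\cong W$ by $o$. For $I\subset\{1,\dots,n\}$ with $|I|=q$ let $\square_I$ be the cube spanned by the $N_j$, $j\in I$. Let $\epsilon_I\in\{0,\pm1\}$ be the sign of its projection to $\R^n/P$. Choose $\xi\in\R^n$ so that $\partial\square_I+P+\xi$ contains no lattice point when $\epsilon_I\ne0$.

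\begin{prop}
The class $\theta_{T_0}(\Omega,o)$ is represented by the Koszul cocycle with components
$$c_I=\epsilon_I\sum_{K\in\Z^n\cap(\square_I+P+\xi)}\Theta_K,$$
all components which involve $\Lambda_2$ being zero.
\end{prop}
\begin{proof}
Let $\varphi$ be the pull-back of a non-negative compactly supported top form on $\R^n/P$ of integral 1. It lies in $\cA_Q$. Integrate (\ref{series}) over $\square_I$, and let the support shrink to the image of $-\xi$. The coefficient of $\Theta_K$ stays bounded by 1, vanishes unless $K$ is within a fixed distance of $P$, and tends to the coefficient in $c_I$. Hence $c$ is a limit of cocycles of the class $\theta_{T_0}(\Omega,o)$. The coboundaries have finite codimension in the Fr\'echet space of cocycles, so they are closed by the open mapping theorem. Thus $c$ has the same class.
\end{proof}

If $P$ is spanned by $N_{q+1},\dots,N_n$ and $\xi=-\frac12(N_1+\dots+N_q)$, only one component survives, and it is the sum over $P\cap\Z^n$. This is the cocycle of \cite{Zh}. No condition on $N_1,\dots,N_q$ is needed.

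\section{Modular properties}

The plan is to find a functional which detects the generator of $H^q(\cK(F_\Omega))$, and to evaluate it on the transform of a Gaussian representative. This handles all $g$ at once.

\subsection{Periods}
To $\kappa\in\cK(F_\Omega)$ we attach a form on $\R^n$:
$$(r\kappa)(x)=\e(-\tfrac12\Omega[x])\,\kappa(-x)\big|_{Z=0,\ dy=-\Omega\,dx}.$$

\begin{lemma}\label{period}
The functional $\kappa\mapsto\int_Wr\kappa$ induces an isomorphism $H^q(\cK(F_\Omega))\to\C$, which takes $\iota\varphi$ to $\int_W\varphi$.
\end{lemma}
\begin{proof}
Substitute $dy=-\Omega\,dx$ in (\ref{dK}). The terms with $\partial_Z$ cancel, and for $Z=0$, $u=-x$ there remains $\tp dx\wedge(\partial_x-2\pi i\Omega x)$. Hence $r$ is a chain map. Clearly $r\iota\varphi=\varphi$. On $W$ we have $|\e(-\frac12\Omega[x])|=e^{\pi Q[x]}\le1$, so $r\kappa$ restricts to a Schwartz form there. Thus the integral converges and vanishes on coboundaries. Lemmas \ref{iota} and \ref{poincare} finish the proof.
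\end{proof}

\subsection{Symplectic group action}
Let $g$ be defined at $\Omega$. We extend $g^*$ to a chain map $\cE_\Lambda(F_{g\Omega})\to\cE_{\Lambda^g}(F_\Omega)$ by applying it to the values and pulling back along
$$v\mapsto v'=\tp g^{-1}v=(Dx-Cy,\,-Bx+Ay).$$
On cohomology this is the map induced by the isomorphism $\Lambda\cong\Lambda^g$ and the isomorphism $g^*$ of modules. For $g\in\Gamma_{1,2}$ it is the modular action of \cite[\S4]{Zh} without its scalar factor, and with $g$ in place of $g^{-1}$.

Define also $g^*:\cK(F_{g\Omega})\to\cK(F_\Omega)$ by $\langle T,g^*\kappa\rangle=g^*\langle R_g^{-1}T,\kappa\rangle$ for $T\in\cS'$, with the same substitution in $\wedge^\bullet V^*$. By (\ref{inter}) this is a chain map, and
\begin{equation}\label{chain}
g^*\omega_{T,\kappa}=\omega_{R_gT,\,g^*\kappa}.
\end{equation}

We describe the two orientations by matrices. For $\Omega$, let $W$ denote also the $n\times q$ matrix of an oriented basis of $W$, and let $o=\int_W$. For $g\Omega$, choose a real $q\times n$ matrix $\ell$ with $g\Omega+i\,\tp\ell\ell\in\fH$. Such $\ell$ exist, as one sees by diagonalizing $\mathrm{Im}\,g\Omega$. Any $q$-dimensional subspace on which $\mathrm{Im}\,g\Omega\le0$ is mapped by $\ell$ isomorphically to $\R^q$. This gives an orientation $o'$ of $g\Omega$, and every orientation arises in this way. Put
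$$\Omega_+=g^{-1}(g\Omega+i\,\tp\ell\ell)\in\fH,\qquad J_+=C\Omega_++D,$$
\begin{equation}\label{sigma}
\sigma=\frac{\det(J_+)^{1/2}\,\det(\ell JW)}{\det\bigl(-i\,\tp W(\Omega_+-\Omega)W\bigr)^{1/2}}.
\end{equation}
Both roots are well defined. The upper one is given by the metaplectic lift of $g$, since $\Omega_+\in\fH$. The lower matrix is symmetric with positive definite real part, and we take the branch which is positive on real matrices. Empty determinants are 1.

\begin{thm}\label{modular}
Let $\Omega\in\fS$ be arbitrary and let $g\in Sp(2n,\R)$ be defined at $\Omega$. Then $\sigma^2=\det(C\Omega+D)$, and for every theta lattice $\Lambda$ and every $T\in\cD_\Lambda$
$$g^*\theta_T(g\Omega,o')=\sigma\,\theta_{R_gT}(\Omega,o)\quad\text{in }H^q(\Lambda^g,F_\Omega).$$
In particular, $g^*\theta_{T_0}(g\Omega,o')=\zeta(g)\,\sigma\,\theta_{T_0}(\Omega,o)$ for $g\in\Gamma_{1,2}$.
\end{thm}
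\begin{proof}
Let $\nu=\bigwedge_{j=1}^q(\ell\,dx')_j$ and $\varphi=e^{-\pi|\ell x'|^2}\nu$. This is the pull-back of a top form on $\R^q$, so it is closed. It lies in $\cA_{\mathrm{Im}\,g\Omega}$ because $\mathrm{Im}\,g\Omega+\tp\ell\ell>0$, and $o'(\varphi)=1$. Put $\kappa=\iota\varphi$. By (\ref{chain}) and Lemma \ref{period}, the transformation law amounts to $\int_Wr(g^*\kappa)=\sigma$.

We have $\kappa(u)=\Theta_u(\,\cdot\,,g\Omega_+)\,\nu$, that is, $\langle S,\kappa\rangle=\Psi_S(\,\cdot\,,g\Omega_+)\,\nu$ for $S\in\cS'$. The operator $g^*$ does not change the value of a function at $Z=0$, whether it is formed at $\Omega$ or at $\Omega_+$. So the coefficient of $\nu$ in $(g^*\kappa)(u)|_{Z=0}$ is given by the classical law (\ref{weil}) at $\Omega_+$:
$$\Psi_{R_g^{-1}\delta_u}(0,g\Omega_+)=\det(J_+)^{1/2}\,\e(\tfrac12\Omega_+[u]).$$
The substitution $dy=-\Omega\,dx$ turns $dx'=D\,dx-C\,dy$ into $J\,dx$. Therefore
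$$r(g^*\kappa)=\det(J_+)^{1/2}\,\e\bigl(\tfrac12(\Omega_+-\Omega)[x]\bigr)\bigwedge_{j=1}^q(\ell J\,dx)_j.$$
Its integral over $W$ is a Gaussian integral, equal to (\ref{sigma}).

It remains to compute $\sigma^2$. By (\ref{diff}) we have $-i(\Omega_+-\Omega)=\tp(\ell J_+)\,\ell J$. So the determinant in the denominator of (\ref{sigma}) is $\det(\ell J_+W)\det(\ell JW)$. Both factors are thus non-zero, and
$$\sigma^2=\det J_+\cdot\frac{\det(\ell JW)}{\det(\ell J_+W)}.$$
Next, $J_+=J+C(\Omega_+-\Omega)=(1+G\ell)J$ with $G=iC\,\tp(\ell J_+)$. Hence $\ell J_+W=(1+\ell G)\,\ell JW$. Since $\det(1+\ell G)=\det(1+G\ell)=\det J_+/\det J$, we get $\sigma^2=\det J$.
\end{proof}

\begin{remark}
On the walls the theorem contains a reciprocity law for Gauss sums, which gives a check of the sign. Let $n=1$, $g=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\Omega=2a/c$ with positive integers $a,c$. For $W,\ell>0$ formula (\ref{sigma}) gives $\zeta(g)\sigma=e^{-\pi i/4}\sqrt{2a/c}$. The element $(c,-2a)\in\Lambda_0$ acts on $F_\Omega$ as multiplication by $\e(cZ)$. So the value of a 1-cocycle on this element, taken at $Z=0$, depends only on its class. Evaluating both sides of the theorem in this way yields the Landsberg--Schaar relation
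$$\sum_{K=0}^{2a-1}\e\Bigl(-\frac{cK^2}{4a}\Bigr)=e^{-\pi i/4}\sqrt{\frac{2a}c}\ \sum_{K=0}^{c-1}\e\Bigl(\frac{aK^2}c\Bigr).$$
\end{remark}

\section{The heat equation across the walls}

Let $\cT_\Lambda=R\Gamma(\Lambda,\cH)$ be the Koszul complex of $\Lambda$ with coefficients in $\cH$. It is a complex of sheaves on the whole of $\fS$. We write $\cH_\Omega$ for the stalk of $\cH$ at $\Omega$.

\subsection{Two vanishing statements}
We use the Ehrenpreis--Malgrange theorem \cite[Ch.~VII]{Ho}. It says that on a convex open set a linear system with constant coefficients has a smooth solution whenever its smooth right-hand side satisfies the compatibility conditions. Adjoining the Cauchy--Riemann equations gives the same statement for holomorphic functions.

\begin{lemma}\label{vanish}
Let $i>0$. Then $H^i(U,\cH)=0$ for every convex open $U\subset\fS$, and $H^i(\Lambda_2,\cH_\Omega)=0$ for every $\Omega\in\fS$.
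\end{lemma}
\begin{proof}
Let $\cF^m(U)$ be the space of $m$-forms in the $d\Omega_{rs}$ with coefficients in $\cO(U\times\C^n)$. Then $(\cF^\bullet,\nabla)$ is the Koszul complex of the components of $\nabla$. These form a regular sequence in the ring of operators with constant coefficients, because together with the $\partial/\partial Z_r$ they are free generators of it. So for convex $U$ the theorem just quoted shows that $\cF^\bullet(U)$ is a resolution of $\cH(U)$. Since $U\times\C^n$ is Stein for every convex $U$, the sheaves $\cF^m$ are acyclic on such $U$. This proves the first claim.

Since $U\times(\C^*)^n$ is Stein too, the modules $\cF^m(U)$ are $\Lambda_2$-acyclic. A class in $H^i(\Lambda_2,\cH(U))$ is therefore represented by a series $\sum_{K\in\Z^n}\alpha_K\Theta_K$, where the $\alpha_K$ are holomorphic $i$-forms on $U$. They are closed, because $\nabla(\alpha_K\Theta_K)=(d\alpha_K)\Theta_K$. On a closed ball $Y\subset U$ the Cauchy estimates give
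$$|\alpha_K(\Omega')|\le C_R\,e^{\pi\,\mathrm{Im}\,\Omega'[K]-R|K|},\qquad\Omega'\in Y.$$
Choose $\Omega_K\in Y$ at which the linear function $\mathrm{Im}\,\Omega'[K]$ is smallest. Let $\beta_K$ be the holomorphic primitive of $\alpha_K$ given by the radial homotopy with centre $\Omega_K$. The weight does not decrease along segments in $Y$ issuing from $\Omega_K$, so $\beta_K$ obeys the same bounds with other constants independent of $K$. Hence $\sum\beta_K\Theta_K$ converges over the interior of $Y$, and the class vanishes there.
\end{proof}

\subsection{The complex of horizontal theta forms}
Recall that $\cN=\{(\Omega,x)\in\fS\times\R^n\ |\ Q[x]\le0\}$ and that $p$ is the projection to $\fS$. For open $U\subset\fS$ put
$$P_U=\{0\}\cup\{x\in\R^n\ |\ \IM[x]>0\text{ for all }\Omega\in U\}.$$

\begin{thm}\label{heat}
Let $\Lambda$ be any theta lattice.

a) In the derived category of sheaves on $\fS$ one has $\cT_\Lambda\simeq\cD_\Lambda\otimes Rp_!\C_\cN$.

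b) For every $\Omega$, evaluation at $\Omega$ gives isomorphisms $H^i(\Lambda,\cH_\Omega)\cong H^i(\Lambda,F_\Omega)$.

c) For non-empty convex open $U$ the cone $P_U$ is closed, and there are isomorphisms, compatible with restriction,
$$H^i(\Lambda,\cH(U))\cong\cD_\Lambda\otimes H^i(\R^n,\R^n\setminus P_U)\cong\cD_\Lambda\otimes H^{BM}_{n-i}(P_U).$$
\end{thm}
\begin{proof}
Let $\cK$ be the complex of sheaves $U\mapsto\cK(\cH(U))$. By section 2.3 there is a quasi-isomorphism $\cD_\Lambda\otimes\cK\to\cT_\Lambda$. We replace $\cK$ by smaller complexes in two steps.

{\it Step 1.} Let $\cA$ be the sheaf of locally constant families $\Omega\mapsto\varphi\in\cA_{\IM}$. For connected $U$ we have $\cA(U)=\bigcap_{\Omega\in U}\cA_{\IM}$. If $\Omega\in U$, then $\Omega-i\varepsilon\in U$ for small scalars $\varepsilon>0$, and $\mathrm{Im}\,\Omega'\ge Q-\varepsilon$ for $\Omega'$ near $\Omega$. So the defining bounds are locally uniform, $\iota$ maps $\cA$ to $\cK$, and the stalk of $\cA$ at $\Omega$ is $\bigcup_{\varepsilon>0}\cA_{Q-\varepsilon}$.

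For connected $U$ the periodic elements of $\cH(U)$ are the convergent series $\sum c_K\Theta_K$ with $c_K$ independent of $\Omega$. Hence the proof of Lemma \ref{iota} shows that $\cA(U)$ computes $H^i(\Lambda_1,\cH(U)^{\Lambda_2})$ and that $\iota$ induces inflation. Koszul cohomology commutes with direct limits, and by Lemma \ref{vanish} inflation is bijective on stalks. So $\iota:\cA\to\cK$ is a quasi-isomorphism.

For small $\varepsilon$ the form $Q-\varepsilon$ has $n-q$ positive eigenvalues and is negative definite on $W$. By Lemma \ref{poincare} the stalk of $\cA$ has cohomology only in degree $q$, where $\int_W$ is an isomorphism. The same is true of $\cA_Q$. Thus the inclusion of the stalk into $\cA_Q$ is a quasi-isomorphism, which proves (b).

{\it Step 2.} Compactify $\R^n$ to a closed hemisphere $\B$ by the map $x\mapsto(1,x)/\sqrt{1+|x|^2}$. The boundary $\partial\B$ is the unit sphere of $\R^n$. Consider the closed set and its complement
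$$\Sigma=\{(\Omega,u)\in\fS\times\partial\B\ |\ Q[u]\le0\},\qquad O=(\fS\times\B)\setminus\Sigma.$$
Let $\bar p:\fS\times\B\to\fS$ be the projection, and denote its fibres by the subscript $\Omega$. Take the sheaf-theoretic inverse image of the de Rham complex of $\B$ on $O$, and extend it by zero. This is a resolution of $\C_O$ whose terms restrict to fine sheaves on the fibres of $\bar p$. By proper base change, its direct image $\cB$ represents $R\bar p_*\C_O$, and the stalk of $\cB$ at $\Omega$ has cohomology $H^i(\B,\Sigma_\Omega)$.

A section of $\cB$ over a connected $U$ is a smooth form on $\B$ whose support misses $\Sigma_\Omega$ for every $\Omega\in U$. On $\R^n$ its coefficients and all their derivatives are bounded. For each $\Omega\in U$, compactness of the support gives $\varepsilon>0$ such that $Q[x]\ge\varepsilon|x|^2$ at all its points with $|x|$ large. Hence $\cB\subset\cA$.

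In the coordinates of Lemma \ref{poincare}, shrinking the last $n-q$ coordinates to zero is a deformation retraction of $\Sigma_\Omega$ onto the unit sphere of $W_0$. So $H^i(\B,\Sigma_\Omega)$ vanishes for $i\ne q$, and $\int_{W_0}$ is an isomorphism in degree $q$. By Step 1 the inclusion $\cB\subset\cA$ is therefore a quasi-isomorphism.

Finally, $\cN$ is closed in $O$, and restriction gives a morphism $R\bar p_*\C_O\to Rp_!\C_\cN$. On stalks it is $H^i(\B,\Sigma_\Omega)\to H^i(\cN_\Omega\cup\Sigma_\Omega,\Sigma_\Omega)$. This is bijective, since both $\B$ and $\cN_\Omega\cup\Sigma_\Omega$ contract to the origin. We have proved (a).

{\it Step 3.} Let $U$ be convex. By Lemma \ref{vanish} the hypercohomology of $\cT_\Lambda$ on $U$ is $H^i(\Lambda,\cH(U))$. By Step 2 it is also $\cD_\Lambda\otimes H^i(U\times\B,\Sigma|_U)$.

Let $\Sigma_U\subset\partial\B$ be the union of the $\Sigma_\Omega$ over $\Omega\in U$. Since $U$ is open, for each $u\in\Sigma_U$ there is $\Omega\in U$ with $\IM[u]<0$. So $\Sigma_U$ is open, and the projection $\Sigma|_U\to\Sigma_U$ has local sections. Its fibres are convex. A partition of unity gives a global section, and the linear homotopy in the fibres shows that the projection is a homotopy equivalence. Hence $H^i(U\times\B,\Sigma|_U)\cong H^i(\B,\Sigma_U)$.

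The set $\R^n\setminus P_U$ is the union of the open rays through $\Sigma_U$. So $P_U$ is closed, and $H^i(\B,\Sigma_U)\cong H^i(\R^n,\R^n\setminus P_U)$. All these maps commute with shrinking $U$. The last isomorphism in (c) is Poincar\'e--Lefschetz duality.
\end{proof}

Part (b) carries Theorem \ref{modular} over to families. Near any $\Omega$, on a wall or not, take the branch of $\det(J)^{1/2}$ which equals $\sigma$ at $\Omega$, and represent the theta forms by cocycles with values in $\cH$. Then $\det(J)^{-1/2}g^*\theta_T$ and $\theta_{R_gT}$ differ by the coboundary of a cochain which is holomorphic in a full neighbourhood of $\Omega$ and solves the heat equation.

\subsection{Global consequences}
Over $\fH(k,n-k)$ the spaces $H^k(\Lambda,F_\Omega)$ form a vector bundle, on which $\nabla$ induces the flat connection of \cite[\S5]{Zh}.

\begin{prop}
a) For $0<k<n$ the holonomy group of this connection is $\{\pm1\}$. There is no non-zero horizontal section on all of $\fH(k,n-k)$.

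b) Every closed cone $P=-P$ in $\R^n$ is $P_U$ for some convex open $U$.

c) For $n\ge2$ the complex $\cT_\Lambda$ is not the direct sum of its shifted cohomology sheaves.
\end{prop}
\begin{proof}
a) Locally one can keep $W$ fixed and use one form $\varphi$ for all $\Omega$. So the theta forms give local horizontal frames, and the holonomy along a loop is the sign by which the orientation changes. Start from $i\,\mathrm{diag}(-1,\dots,-1,1,\dots,1)$ and rotate through the angle $\pi$ in the plane of the first and last axes. The matrix returns to itself, and the orientation of $W$ is reversed.

b) Let $U$ consist of all $\Omega$ with $\IM>0$ on $P\setminus0$. It is open and convex. If a unit vector $u$ is not in $P$, then for small $\varepsilon>0$ the form $(1-\varepsilon)|x|^2-(\tp ux)^2$ is positive on $P\setminus0$ and negative at $u$.

c) Let $U=\{\mathrm{tr}\,Q>0\}$. Then $P_U=P_\fS=\{0\}$, so restriction is an isomorphism $H^n(\Lambda,\cH(\fS))\to H^n(\Lambda,\cH(U))$, and both spaces have dimension $\dim\cD_\Lambda$. Compactly supported top forms lie in $\cA(\fS)$. Hence the map from $H^n(\Lambda,\cH(\fS))$ to the stalk $H^n(\Lambda,\cH_0)\cong\cD_\Lambda$ at $\Omega=0$ is onto, and so it is bijective. Suppose that $\cT_\Lambda$ splits. Classes of degree $n$ coming from the lower cohomology sheaves have zero germs, so all of $H^n(\Lambda,\cH(\fS))$ comes from sections of the $n$-th one. That sheaf vanishes on $U$, where $q<n$. This is a contradiction.
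\end{proof}

Thus there are many more horizontal cocycles than any single period matrix detects. For example, let $n=2$ and let $P_U$ be a union of $m$ lines. Then $H^1(\Lambda_0,\cH(U))$ has dimension $2m-1$, while each $H^1(\Lambda_0,F_\Omega)$ has dimension at most one.

\end{document}
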